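\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof of #1}.}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}:}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}
\title[Positivity of Pickands constants]{A sharp test for the positivity of Pickands constants of Brown--Resnick fields}
\author{Claude}
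\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} Let $W$ be a centered Gaussian field on $\R^d$ with stationary increments and variogram $\sigma^2$, and let $\cH$ be the Pickands constant of the associated Brown--Resnick field. D\c{e}bicki and Hashorva wrote $\cH$ as an expectation, which is positive exactly when $\int e^{W-\sigma^2/2}$ is finite with positive probability. We turn this into a deterministic criterion. For every variogram, $\cH>0$ forces the volumes of the sets $\{\sigma^2\le s\}$ to pass a test of Kolmogorov type, and no stronger constraint on the volumes holds. If these sets are convex, the test is also sufficient. In particular, the known sufficient growth rate $8d\ln|t|$ is replaced by the threshold $4d\ln|t|+8\sqrt{d\ln|t|\ln\ln\ln|t|}$, in which both constants are sharp. Without a geometric assumption, no criterion that is monotone in the volumes exists.
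\end{quote}

{\bf Key Words:} Brown--Resnick field; Pickands constant; dissipativity; Kolmogorov test; Gaussian channel; nonsingular Gaussian action.

{\bf AMS Classification:} Primary 60G15; secondary 60G70, 37A40.

\section{Introduction}

Let $W(t),t\in\R^d$ be a centered Gaussian field with stationary increments, continuous sample paths, $W(0)=0$ and variogram $\sigma^2(t)=\E W(t)^2$. With $\lambda$ the Lebesgue measure, put
$$Z(t)=e^{W(t)-\sigma^2(t)/2},\qquad \cS=\int_{\R^d}Z(t)\lambda(dt).$$
By \cite{KSH}, $Z$ is the spectral process of a stationary max-stable field, called a Brown--Resnick field. The growth of its maxima is governed by the Pickands constant
$$\cH=\lim_{T\to\infty}T^{-d}\,\E\sup_{t\in[0,T]^d}Z(t)\in[0,\infty).$$
The main theorem of D\c{e}bicki and Hashorva \cite{DH} extends the formula of Dieker and Yakir \cite{DY} to stationary max-stable processes and characterises the positivity of $\cH$. It was carried over to fields and lattices in \cite{DHM}. For the present $Z$ these results state that
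\begin{gather}
\cH=\E\Big\{\frac{\sup_{t\in\R^d}Z(t)}{\cS};\ \cS<\infty\Big\},\label{DY}\\
\cH>0\iff\PP\{\cS<\infty\}>0\iff\PP\Big\{\sum_{t\in\Z^d}Z(t)<\infty\Big\}>0.\label{crit}
\end{gather}
Criterion \eqref{crit} concerns the paths of $Z$, whereas the model is specified by $\sigma^2$. This leaves the following question, which goes back to Wang and Stoev \cite[Section 7]{WS}.

{\bf Q1}: For which variograms is $\cH$ positive?

The explicit sufficient condition used in \cite{KSH,DH,DHM} is
\begin{equation}\label{eight}
\liminf_{|t|\to\infty}\sigma^2(t)/\ln|t|>8d.
\end{equation}
The best results that we know in terms of $\sigma^2$ come from ergodic theory. Set
$$F_s=\{t\in\R^d:\sigma^2(t)\le s\},\qquad V(s)=\lambda(F_s),\qquad \delta_\sigma=\limsup_{s\to\infty}s^{-1}\ln V(s).$$
In our notation, Arano, Isono and Marrakchi \cite[Thm B]{AIM} proved that $\cH>0$ if $\delta_\sigma<1/8$ and that $\cH=0$ if $\delta_\sigma>1/2$. For $\sigma^2(t)\sim a\ln|t|$ this leaves the range $2d\le a\le 8d$ undecided.

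{\bf Q2}: Where is the transition, and what happens at the critical point?

We answer {\bf Q1} completely for variograms with convex sublevel sets. These include all variograms that are non-decreasing functions of a norm. The answer is that $s/4-\ln V(s)$ has to pass Kolmogorov's test for the upper functions of $B(s/2)$, with $B$ a standard Brownian motion. The harder half is the necessity of the test, and we prove it for \emph{every} variogram. As to {\bf Q2}, the transition is at $a=4d$, and we locate it inside the critical window.

Organisation of the paper: Section 2 states the main results. Section 3 discusses their optimality and the link with Gaussian actions. The proofs are given in Section 4, and auxiliary lemmas are collected in the Appendix.

\section{Main Results}

For $U:[1,\infty)\to(0,\infty]$ and an integer $n\ge1$ let
$$A_n(U)=\{s\ge1:\ \ln U(s)\ge s/4-\sqrt{ns}\}.$$
Call a set of numbers \emph{$n$-separated} if their logarithms differ pairwise by at least $1/n$. Let $N_n(U)\le\infty$ be the supremum of the cardinalities of the $n$-separated subsets of $A_n(U)$, and define
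$$\cK(U)=\sum_{n\ge1}N_n(U)\,p_n,\qquad p_n=n^{-1/2}e^{-n}.$$
The series increases with $U$, and its convergence depends only on the values of $U$ at large $s$. It is a form of the Kolmogorov--Erd\H{o}s test \cite{Er} that needs no regularity of $U$; compare \eqref{test} below.

Write $F^{+k}=F+\dots+F$ ($k$ summands) and $V^*(s)=\lambda\big(F_s^{+\lceil s\rceil^3}\big)$. If $F_s$ is convex, then $V^*(s)=\lceil s\rceil^{3d}V(s)$.

\begin{theo}\label{T1}
For every $W$ as in the Introduction, $\PP\{\cS<\infty\}\in\{0,1\}$ and
$$\cK(V^*)<\infty\quad\Longrightarrow\quad\cH>0\quad\Longrightarrow\quad\cK(V)<\infty.$$
\end{theo}

\begin{theo}\label{T2}
Suppose that $F_s$ is convex for all large $s$ or, more generally, that $V^*(s)\le e^{s^\gamma}V(s)$ for some $\gamma<1/2$ and all large $s$. If $\cK(V)<\infty$, then $\cS<\infty$ almost surely and
$$\cH=\E\Big\{\frac{\sup_{t\in\R^d}Z(t)}{\cS}\Big\}\in(0,\infty).$$
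If $\cK(V)=\infty$, then $\cS=\infty$ almost surely and $\cH=0$. When $x(s)=(s/4-\ln V(s))/\sqrt s$ is eventually positive and non-decreasing, $\cK(V)<\infty$ is equivalent to
\begin{equation}\label{test}
\int^\infty x(s)e^{-x(s)^2}\,\frac{ds}{s}<\infty .
\end{equation}
\end{theo}

The next statement replaces \eqref{eight}. It requires neither monotonicity nor isotropy.

\begin{cor}\label{C1}
Let $\omega(t)=(\sigma^2(t)-4d\ln|t|)/\sqrt{\ln|t|\,\ln\ln\ln|t|}$. If $\liminf_{|t|\to\infty}\omega(t)>8\sqrt d$, then $\cH>0$. If $\limsup_{|t|\to\infty}\omega(t)<8\sqrt d$, then $\cH=0$.
\end{cor}

\begin{remark}\rm
i) If $\cK(V)<\infty$, then every $A_n(V)$ is bounded. Hence, for any variogram, $\cH>0$ implies $\int e^{-\sigma^2(t)/4+q\sigma(t)}\lambda(dt)<\infty$ for all $q>0$, and in particular $\delta_\sigma\le1/4$.

ii) For Gaussian $\Z$-actions, the dichotomy between conservativity and dissipativity appears in \cite{DL}. We include a short proof of the zero--one law for $\R^d$ because we use it.
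\end{remark}

{\bf Example 1}. For $\sigma^2(t)=a\ln(1+|t|)$ we have $V(s)\asymp e^{ds/a}$, so $\cH>0$ if and only if $a>4d$. The value $4d$ corresponds to the critical point of Kahane's multiplicative chaos \cite{Ka}.

\section{Discussions \& Extensions}

\subsection{Optimality}
\begin{theo}\label{T3}
Let $d=1$.

i) For every non-decreasing $U:[1,\infty)\to(0,\infty)$ there is a $W$ whose variogram is non-decreasing on $[0,\infty)$ and satisfies $U(s)\le V(s)\le Cs^2U(s+3)$ for $s\ge2$. For this $W$, $\cH>0$ if and only if $\cK(U)<\infty$.

ii) For every $\theta>1/8$ there is a $W$ with $\int e^{-\theta\sigma^2(t)}\lambda(dt)<\infty$ and $\cH=0$.
\end{theo}

By i) and Theorem \ref{T1}, a non-decreasing $U$ is eventually dominated by the volume function of some variogram with $\cH>0$ if and only if $\cK(U)<\infty$. So the necessary condition cannot be strengthened.

Taking $\theta<1/4$ in ii) gives a variogram with $\cK(V)<\infty$ and $\cH=0$. Hence the geometric assumption in Theorem \ref{T2} cannot be dropped. By i), another variogram has larger volumes and yet $\cH>0$. Consequently, no condition that is preserved when $V$ decreases can answer {\bf Q1} for all variograms. This rules out every condition $\int\psi(\sigma^2(t))\lambda(dt)<\infty$ with $\psi$ bounded and non-increasing. We do not give a criterion for variograms with $\cK(V)<\infty=\cK(V^*)$.

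\subsection{Nonsingular Gaussian actions}
Let $t_{\rm diss}$ be the value of $q>0$ at which the Pickands constant of $qW$ becomes positive. The bounds in \cite{AIM} read $\sqrt{2\delta_\sigma}\le t_{\rm diss}\le2\sqrt{2\delta_\sigma}$, and it is left open there whether the upper bound is always attained. For $\R^d$ our results give
$$2\sqrt{\delta_\sigma}\le t_{\rm diss}\le2\sqrt{2\delta_\sigma},$$
with equality on the left whenever the sets $F_s$ are convex. By Theorem \ref{T3} ii), the constant on the right cannot be lowered, even for the group $\R$.

\section{Proofs}

Let $\HH$ be the closed span of the $W(t)$ in $L^2$, and write $w_t$ for $W(t)$ viewed as a vector of $\HH$. Then $W(t)=\ip G{w_t}$, where $G$ is the isonormal process on $\HH$. The relation $\pi_aw_t=w_{a+t}-w_a$ defines a group of orthogonal operators $\pi_a,a\in\R^d$. Put
$$\ell(y)=\ln\int e^{\ip y{w_t}-\sigma^2(t)/2}\lambda(dt),\qquad
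\ell_a(G)=\ell(\pi_a^{-1}G)=\ln\int e^{W(t)-W(a)-\sigma^2(t-a)/2}\lambda(dt).$$
The function $\ell$ is convex, each $\ell_a(G)$ has the law of $\ell(G)=\ln\cS$, and
\begin{equation}\label{root}
\ell(G+w_a)=\ell_a(G)+W(a)+\sigma^2(a)/2 .
\end{equation}
Positive constants $c,C$ and the constants in $O(\cdot)$ may depend on the law of $W$, but never on $s$. Set $g(s)=s/4-\ln V(s)$.

The key result is the following. At each nearly critical scale $s$, it bounds $\ln\cS$ from below by a variable that behaves like $B(s/2)-g(s)$.

\begin{prop}\label{P}
Suppose that $\cS<\infty$ almost surely, and let $\eta=10^{-4}$. For every large $s$ with $g(s)\le\sqrt s(\ln s)^{1/10}$ there is $m_s\in\HH$ such that
\begin{gather}
\|m_s\|^2=s/2+O(s^{1-\eta}),\label{Pa}\\
\PP\{\ln\cS<\ip G{m_s}-g(s)-s^{1/2-\eta}\}\le s^{-\eta},\label{Pb}
\end{gather}
and for any two such values $s'<s$
\begin{equation}\label{Pc}
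\frac{\ip{m_s}{m_{s'}}}{\|m_s\|\|m_{s'}\|}\le\sqrt{s'/s}+C(\ln s)^{-1/5}.
\end{equation}
\end{prop}

The proof treats $w_t$ as the input of a Gaussian channel. Mean square errors of such channels were used by Zadik \cite{Za} to bound Gaussian suprema from below. Step 3 combines Talagrand's growth argument \cite{Ta} with the principle that extremality implies superconcentration \cite{Cha}. The change of output law in Step 4 is the meta-converse of \cite{PPV}.

\pf{Proposition \ref{P}}

\step1 \emph{The volume bound.} Let $s\ge1$. For bounded $D\subset F_{4s}$ of positive measure, $\ln\int_DZ\,d\lambda$ is a $2\sqrt s$-Lipschitz function of $G$, and its median is at most that of $\ln\cS$. Gaussian concentration gives
\begin{equation}\label{apr}
\E\ln\int_DZ\,d\lambda\le C\sqrt s .
\end{equation}
Now let $D\subset F_s$, let $\cN$ be uniform on $D$ and independent of $G$, and let $\kappa_D$ be the law of $w_\cN$. Define $I,J,\Gamma$ for $\kappa_D$ as in Lemma \ref{channel}. Since $D-\cN\subset F_{4s}$, \eqref{apr} yields $I(1)=\ln\lambda(D)-\E\ln\int_{D-\cN}Z\,d\lambda\ge\ln\lambda(D)-C\sqrt s$. It also bounds $\Gamma$ from above, because $e^W\le e^{s/2}Z$ on $D$. Together with Lemma \ref{channel} we get
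\begin{equation}\label{chain}
\ln\lambda(D)-C\sqrt s\le I(1)\le\|J\|_{L^2[0,1]}-I(1)\le\Gamma\le s/2-\ln\lambda(D)+C\sqrt s .
\end{equation}
Consequently
\begin{equation}\label{vol}
\ln V(s)\le s/4+C\sqrt s,\qquad s\ge1 .
\end{equation}
As $\sigma$ is uniformly continuous, it follows that each $F_s$ is compact.

From now on $s$ is as in the proposition, and $\delta=\sqrt s\ln s$. Call $D\subset F_s$ \emph{large} if $\ln\lambda(D)\ge\ln V(s)-\sqrt s$. For such $D$, all terms of \eqref{chain} equal $s/4+O(\delta)$. Since $\int_0^1J=2I(1)$, we obtain $\int_0^1(J-s/2)^2=O(s\delta)$. The monotonicity of $J$ then gives
\begin{equation}\label{flat}
s/2-C\sqrt{s\delta/(1-r)}\le J(r)\le s/2+C\sqrt{s\delta/r},\qquad0<r<1 .
\end{equation}

\step2 \emph{A heavy ball.} Put $R_0^2=s/2+s^{0.92}$. We claim that for every large $D$ there are $D'\subset D$ and $u\in\HH$ with
\begin{equation}\label{small}
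\ln\lambda(D')\ge s/4-2s^{2/3},\qquad\|w_t-u\|\le R_0\quad(t\in D').
\end{equation}
Take $r=s^{-1/3}$, so that $J(r)+1\le R_0^2$ by \eqref{flat}. By Markov's inequality, $w_\cN$ lies within distance $R_0$ of its conditional mean given $\sqrt r\,w_\cN+G$ with probability at least $1/(s+1)$. The law of $(w_\cN,\sqrt r\,w_\cN+G)$ has a density with respect to that of $(w_\cN,G)$, with second moment at most $e^{rs}$. By the Cauchy--Schwarz inequality, the same event has probability at least $(s+1)^{-2}e^{-rs}$ under the latter law. Under that law the centre of the ball is independent of $w_\cN$. So some ball of radius $R_0$ has at least this $\kappa_D$-measure, and \eqref{small} follows.

\step3 \emph{One ball suffices.} Put $R=R_0+s^{0.47}$, and choose $D_i,u_i$ recursively. As long as
$$\{t\in F_s:\|w_t-u_j\|>R\text{ for all }j<i\}$$
has measure at least $V(s)/2$, apply Step 2 to this set to get $D_i$ and $u_i$. The $u_i$ are pairwise at distance at least $s^{0.47}$. Suppose that $n$ of them have been chosen, and let $\Xi_i=\ln\int e^{\ip G{x-u_i}}\kappa_{D_i}(dx)$. By \eqref{chain} and \eqref{small},
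$$\E\Xi_i\ge s/4-3s^{2/3},\qquad\ln\E e^{\Xi_i-\E\Xi_i}\le R_0^2/2-\E\Xi_i\le s^{0.92}.$$
Now \eqref{apr}, Sudakov's inequality and Lemma \ref{chen} give
\begin{align*}
s/2+C\sqrt s\ge\E\ln\int_{F_s}e^Wd\lambda&\ge\E\max_{i\le n}\big(\ln\lambda(D_i)+\ip G{u_i}+\Xi_i\big)\\
&\ge s/2-5s^{2/3}+(cs^{0.47}-2s^{0.46})\sqrt{\ln n}.
\end{align*}
Hence $\ln n=O(s^{4/3-0.94})=o(s^{0.4})$. When the procedure stops, the balls of radius $R$ around the $u_i$ contain $w_t$ for at least half of $F_s$. Writing $\Delta=s^{0.97}$, we have thus found $D\subset F_s$ and $u\in\HH$ with
\begin{equation}\label{cluster}
\ln\lambda(D)\ge\ln V(s)-s^{0.4},\qquad\|w_t-u\|^2\le R^2=s/2+O(\Delta)\quad(t\in D).
\end{equation}

\step4 \emph{A linear minorant.} Fix this large set $D$. Let $m$ be the mean of $\kappa=\kappa_D$, and put $\xi=w_\cN-m$ and $v=\E\|\xi\|^2=J(0)$. Since $2I(1)\le v\le v+\|m-u\|^2\le R^2$, we have
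$$v=s/2+O(\Delta),\qquad\|m-u\|^2=O(\Delta).$$
Let $a\in D\cup\{0\}$. By \eqref{vol}, $\PP\{\sigma^2(\cN-a)\le s-y\}\le e^{C\delta-y/4}$ for $0\le y\le s$. Therefore $v+\|m-w_a\|^2=\E\sigma^2(\cN-a)\ge s-C\delta$. On the other hand, $\|m\|^2\le s-v$, and $\|m-w_a\|\le R+\|m-u\|$ for $a\in D$. Hence
\begin{equation}\label{norm}
\|m-w_a\|^2=s/2+O(s^{0.985}),\qquad a\in D\cup\{0\}.
\end{equation}
We claim that for some $a\in D\cup\{0\}$
\begin{equation}\label{lin}
\PP\{\ell_a(G)<\ip G{m-w_a}-g(s)-Cs^{0.497}\}\le s^{-0.001}.
\end{equation}
To see this we derive one bound for $a=0$ and one for $a\in D$, and show that at least one of them is good enough.

First, with $\Xi=\ln\int e^{\ip G{x-m}}\kappa(dx)$ we have $\ell(G)\ge\ln\lambda(D)-s/2+\ip Gm+\Xi$ and $\E\Xi=\Gamma$. Lemma \ref{chen}, \eqref{cluster} and $\Gamma=s/4+O(\delta)$ show that $\Xi+\ip G{m-u}$ has variance $O(\Delta)$. Hence so has $\Xi$, and Chebyshev's inequality gives
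\begin{equation}\label{bA}
\PP\{\ell(G)<\ip Gm+b_0\}\le s^{-0.001},\qquad b_0=\ln\lambda(D)-s/2+\Gamma-s^{0.49}.
\end{equation}

Second, for $0<\theta\le1$ define the convex function
$$f_\theta(y)=\ln\int e^{\theta\ip y{x-m}-\theta^2\|x-m\|^2/2}\kappa(dx).$$
Then $e^{f_\theta}$ is the density of the law of $G+\theta\xi$ with respect to that of $G$. Restricting the integral in $\ell_\cN$ to $D$ gives
$$\ell_\cN(G)\ge\ln\lambda(D)-\ip G\xi-\|\xi\|^2/2+f_1(G+\xi).$$
Take $\epsilon=s^{-0.48}$, $\theta=1-\epsilon$, $\beta=\theta^2$ and $h(\cN)=\E\{f_\theta(G+\theta\xi)\mid\cN\}$. Convexity yields $f_\theta(G+\theta\xi)\le\theta f_\theta(G+\xi)+\epsilon f_\theta(G)$. Thus $f_1(G+\xi)\ge h(\cN)/\theta-Q$, where
$$Q=(f_\theta-f_1)(G+\xi)+\frac\epsilon\theta f_\theta(G)+\frac1\theta\big(h(\cN)-f_\theta(G+\theta\xi)\big).$$
Both $e^{(f_\theta-f_1)(G+\xi)}$ and $e^{f_\theta(G)}$ have mean one, so the positive parts of the first two terms have mean at most one. The gradient of $f_\theta$ at $G+\theta\xi$ is $\theta\,\E\{\xi\mid G+\theta\xi\}$. By the Gaussian Poincar\'e inequality given $\cN$, and by \eqref{flat}, the third term has second moment at most $v-J(\beta)=O(s^{0.992})$. Hence $\E Q^+=O(s^{0.496})$. Define
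$$b(\cN)=\ln\lambda(D)-\|\xi\|^2/2+h(\cN)/\theta-s^{0.001}\,\E\{Q^+\mid\cN\}.$$
By Markov's inequality, for almost every $a\in D$
\begin{equation}\label{bB}
\PP\{\ell_a(G)<\ip G{m-w_a}+b(a)\}\le s^{-0.001}.
\end{equation}

It remains to compare $b_0$ and $b(\cN)$. The definition of $I$ shows that $\chi:=\E h(\cN)=\beta v/2-I(\beta)$. As $I$ is concave with $I'(0)=v/2$, we have $0\le\chi\le\beta(v/2-I(1))=O(\Delta)$. Hence
$$\E b(\cN)\ge\ln\lambda(D)-v/2+\chi-Cs^{0.497},$$
whereas Lemma \ref{channel} gives
$$\Gamma\ge(2/\theta-1)(\beta v/2-\chi)=(1-\epsilon^2)v/2-(1+2\epsilon/\theta)\chi\ge v/2-\chi-Cs^{0.49}.$$
The terms $v/2-\chi$ cancel in the sum, and by \eqref{cluster}
$$b_0+\E b(\cN)\ge2\ln\lambda(D)-s/2-Cs^{0.497}\ge-2g(s)-C's^{0.497}.$$
So \eqref{lin} follows from \eqref{bA} or from \eqref{bB}.

\step5 \emph{Moving the origin.} With $a$ from \eqref{lin}, put $m'=\pi_a^{-1}(m-w_a)$ and $b=g(s)+Cs^{0.497}$. Then $\PP\{\ell(G)<\ip G{m'}-b\}\le s^{-0.001}$. Let $L=(\ln s)^{2/5}$ and $\Lambda=\sqrt s(\ln s)^{-1/5}$. The Cameron--Martin formula gives $\PP\{G+z\in E\}\le e^{\|z\|^2/2}\PP\{G\in E\}^{1/2}$ for any event $E$ and $z\in\HH$. Therefore
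\begin{equation}\label{shift}
\PP\{\ell(G+z)<\ip{G+z}{m'}-b\}\le s^{-\eta},\qquad\|z\|\le L .
\end{equation}
Suppose that $\sigma(t)\ge L$, and let $q=L/\sigma(t)$. By convexity and \eqref{root},
$$\ell(G+qw_t)\le(1-q)\ell(G)+q\big(\ell_t(G)+W(t)+\sigma^2(t)/2\big).$$
Choose $C$ with $\PP\{\ln\cS>C\}\le1/8$. With positive probability we have simultaneously $\ell(G)\le C$, $\ell_t(G)\le C$, $\ip G{m'-qw_t}\ge0$ and the complement of the event in \eqref{shift} for $z=qw_t$. It follows that $q(\ip{m'}{w_t}-\sigma^2(t)/2)\le b+C<\Lambda L$. In other words,
$$\psi(t)=\ip{m'}{w_t}-\sigma^2(t)/2-\Lambda\sigma(t)$$
is negative whenever $\sigma(t)\ge L$. As $\psi(0)=0$ and $F_{L^2}$ is compact, $\psi$ has a maximiser $t_*$, with $\sigma(t_*)<L$ and $\psi(t_*)\ge0$. Define
$$m_s=\pi_{t_*}^{-1}(m'-w_{t_*}).$$
By \eqref{norm}, $\|m_s\|^2=s/2+O(s^{0.985})$, which gives \eqref{Pa}. Applying \eqref{shift} with $z=w_{t_*}$, together with \eqref{root} and $\psi(t_*)\ge0$, gives \eqref{Pb}. The inequality $\psi(t_*+t)\le\psi(t_*)$ and the triangle inequality imply
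$$\ip{m_s}{w_t}\le\sigma^2(t)/2+\Lambda\sigma(t),\qquad t\in\R^d .$$
Finally, $m_s$ is the average of $w_t$ over a translate of $D$, and the average of $\sigma^2$ over that translate is $v+\|m_s\|^2=s+O(s^{0.985})$. Averaging the last display over the translate that belongs to $s'$ yields
$$\ip{m_s}{m_{s'}}\le s'/2+O\big((s')^{0.985}\big)+\Lambda\sqrt{2s'}.$$
This proves \eqref{Pc}, because $\sqrt{s'/s}\,(s')^{-0.015}\le s^{-0.015}$.
\QED

\pf{Theorem \ref{T1}}

\step1 \emph{The zero--one law.} Let $\HH_0$ be the space of vectors fixed by all $\pi_a$. The vectors $\pi_{-a}z-z$ span a dense subspace of $\HH_0^\perp$. For each of them, $\ip{\pi_{-a}z-z}{w_t}=\ip z{\pi_tw_a-w_a}$ is bounded in $t$. So $\HH_0^\perp$ has an orthonormal basis $(e_i)$ with every $\ip{e_i}{w_t}$ bounded in $t$. The event $\{\cS<\infty\}$ is then unaffected by any finite number of the $\ip G{e_i}$. By Kolmogorov's zero--one law it coincides almost surely with an event $\{G^0\in E_0\}$, where $G^0$ is the component of $G$ in $\HH_0$.

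The projection of $w_t$ on $\HH_0$ is additive and continuous in $t$, so it is a linear map of $\R^d$ onto $\HH_0$. Hence \eqref{root} shows that $E_0$ is invariant, up to null sets, under every translation of $\HH_0$. Its probability is therefore $0$ or $1$.

\step2 \emph{Necessity.} Suppose that $\cH>0$ and $\cK(V)=\infty$. By \eqref{crit} and Step 1, $\cS<\infty$ almost surely. For large $s_0$ take the pairs $(s_k,n_k)$ of Lemma \ref{lower} for $U=V$. Since $g(s_k)\le\sqrt{n_ks_k}$ and $n_k\le3\ln\ln s_k$, Proposition \ref{P} applies at each $s_k$. By \eqref{Pc} and Lemma \ref{lower}, with probability at least $c$ some $k$ satisfies $\ip G{m_{s_k}}>\sqrt{2n_k+2}\,\|m_{s_k}\|$. For such $k$, \eqref{Pa} gives
$$\ip G{m_{s_k}}-g(s_k)-s_k^{1/2-\eta}\ge s_k^{1/3}.$$
The exceptional events in \eqref{Pb} have total probability at most $2\max_k s_k^{-\eta}/p_{n_k}$, which tends to $0$ as $s_0\to\infty$. Hence $\PP\{\ln\cS\ge s_0^{1/3}\}\ge c/2$ for all large $s_0$, a contradiction.

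\step3 \emph{Sufficiency.} Let $\cK(V^*)<\infty$. We compare $W$ with a hierarchical process, using padded random partitions as in \cite{MN}.

For large integers $i$ we have $V^*(i)\le e^{i/4}$. Writing $F=F_i$, the pigeonhole principle gives $1\le j\le i^3-2$ with $\lambda(F^{+j})\ge(1-Ci^{-2})\lambda(F^{+(j+2)})$. Take a unit rate Poisson process of centres in $\R^d$ with arrival times in $(0,\infty)$. Assign each $t$ to the earliest centre in $t+F^{+(j+1)}$, and call the resulting partition $\mathcal T_i$. If the earliest centre in $t+F^{+(j+2)}$ lies in $t+F^{+j}$, then $t+F_i$ is contained in the cell of $t$. This has probability at least $1-Ci^{-2}$. Each cell lies in a translate of $F^{+(j+1)}$, and $F_1$ contains a ball around $0$. So each cell has at most $CV^*(i)$ points of $\Z^d$.

Fix $i_0$ with $\sum_{i\ge i_0}Ci^{-2}\le1/2$, and let $T>0$. For some realisation of the partitions, there is a set $M$ containing at least half of $\Z^d\cap[0,T]^d$ such that $t+F_i$ lies in one cell of $\mathcal T_i$ for all $t\in M$ and $i\ge i_0$. For $t,t'\in M$, let $\tau(t,t')$ be the largest $i\ge i_0$ for which $\mathcal T_i$ separates $t$ from $t'$, or $0$ if there is none. Then $\tau$ satisfies the ultrametric inequality, and
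$$\tau(t,t')\le\sigma^2(t-t'),\qquad\#\{t\in M:\tau(a,t)=j\}\le CV^*(j+1)\quad(a\in M,\ j\ge0).$$
Let $[t]_i$ be the class of $t$ for the equivalence relation $\tau<i$, and let $j_*=\max\tau$. With independent $N(0,1/2)$ variables $\zeta$, put $W'(t)=\sum_{i=1}^{j_*}\zeta_{i,[t]_i}$ and $Z'=e^{W'-j_*/4}$. The variogram of $W'$ is $\tau$, so Lemma \ref{HR} gives
$$\E\max_MZ\ge\E\max_MZ'\ge\sum_{a\in M}\E\Big\{Z'(a)\Big(\sum_{t\in M}\frac{Z'(t)}{Z'(a)}\Big)^{-1}\Big\}.$$
Under the measure with density $Z'(a)$, the variables $\zeta_{i,[a]_i}$ have mean $1/2$ and the others are unchanged. We may then write $\sum_{i\le j}\zeta_{i,[a]_i}=j/2-B(j/2)$ with $B$ a standard Brownian motion. Given $B$, the mean of $Z'(t)/Z'(a)$ is $e^{B(j/2)-j/4}$, where $j=\tau(a,t)$. Applying Jensen's inequality and letting $T\to\infty$, we obtain
$$\cH\ge c\,\E\Big\{\Big(\sum_{j\ge0}V^*(j+1)e^{B(j/2)-j/4}\Big)^{-1}\Big\}.$$
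The series converges almost surely, by Lemma \ref{K} iii) and since $B((j+1)/2)-B(j/2)=O(\sqrt{\ln j})$. Thus $\cH>0$.
\QED

\pf{Theorem \ref{T2}} By Lemma \ref{K} i), $\cK(V)<\infty$ implies $\cK(V^*)<\infty$. The claims now follow from Theorem \ref{T1}, \eqref{DY}, \eqref{crit} and Lemma \ref{K} ii).
\QED

\pf{Corollary \ref{C1}} For $q>0$ let $r=r(s)$ solve $4d\ln r+q\sqrt{\ln r\,\ln\ln\ln r}=s$. Then
$$d\ln r(s)=s/4-\Big(\frac q{8\sqrt d}+o(1)\Big)\sqrt{s\ln\ln s}.$$
In the first case there is $q>8\sqrt d$ such that $F_s$ eventually lies in the centered ball of radius $r(s)$, so that $V^*(s)\le Cs^{3d}r(s)^d$. In the second case there is $q<8\sqrt d$ such that $F_s$ eventually contains that ball. By Lemma \ref{K} ii), the function $\exp(s/4-\theta\sqrt{s\ln\ln s})$ has finite $\cK$ exactly when $\theta>1$. Now apply Theorem \ref{T1}.
\QED

\pf{Theorem \ref{T3}} Both variograms below are $O(|t|)$, so the corresponding processes have continuous versions.

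i) Let $R_j=j^2U(j+2)$ and $\sigma^2(t)=\sum_{j\ge1}\min(1,|t|/R_j)$. Each term is a variogram. If $|t|\le U(n+2)$, then $\sigma^2(t)\le n+\sum_{j>n}j^{-2}\le n+1$. If $|t|\ge R_j$, then $\sigma^2(t)>j$. This gives the bounds on $V$. The last claim follows from Theorem \ref{T2} and Lemma \ref{K} i).

ii) Choose $A\in(1/\theta,8)$, and then an integer $b\ge4$ with $\theta A>1+2/b$ and $A<8(1-1/b)^3$. Put
$$a_j=A\ln(j+2),\qquad\phi_j(t)=b^{-j}\,{\rm dist}(t,b^{j+1}\Z),\qquad\sigma^2=\sum_{j\ge0}a_j\phi_j .$$
Each $\phi_j$ is the variogram of a Brownian motion indexed by a circle. Let $r_j\in[-b^j/2,b^j/2)$ be the residue of $t$ modulo $b^j$, and let $k_j=(r_{j+1}-r_j)/b^j\in\Z$. Then $t=r_0+\sum_jk_jb^j$. Moreover, $|k_0|\le\phi_0+1/2$, and $|k_j|\le\phi_j+\phi_{j-1}/b$ for $j\ge1$. Since $a_j\le2a_{j-1}$, we get $\sum_ja_j|k_j|\le(1+2/b)\sigma^2(t)+a_0/2$. Hence
$$\int e^{-\theta\sigma^2}d\lambda\le C\prod_{j\ge0}\sum_{k\in\Z}e^{-\theta a_j|k|/(1+2/b)}<\infty .$$
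Next, uniformly in $n\le i<j\le2n$ as $n\to\infty$,
$$\sigma^2(b^j)=\sum_{k\ge j}a_kb^{j-k}\sim\frac{A\ln n}{1-1/b},\qquad\sigma^2(b^j-b^i)\ge a_i+a_j(1-1/b)\ge2(1-1/b)A\ln n .$$
The Sudakov--Fernique inequality and Gaussian concentration show that, with probability tending to one, $\max_{n<j\le2n}W(b^j)\ge(1-o(1))\sqrt{2(1-1/b)A}\,\ln n$. By the choice of $b$, this exceeds $\max_{n<j\le 2n}\sigma^2(b^j)/2$. So $\sum_{t\in\Z}Z(t)=\infty$ almost surely, and $\cH=0$ by \eqref{crit}.
\QED

\section{Appendix: Gaussian inequalities and the Kolmogorov test}

In the first two lemmas, $\kappa$ is a probability measure on $\HH$ with compact support. It suffices to prove them in finite dimension, since all quantities involved converge under projection on the first $k$ coordinates as $k\to\infty$.

\begin{lem}\label{channel}
Let $\xi$ have law $\kappa$ and be independent of $G$. Define
\begin{gather*}
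J(r)=\E\big\|\xi-\E\{\xi\mid\sqrt r\,\xi+G\}\big\|^2,\qquad\Gamma=\E\ln\int e^{\ip Gx}\kappa(dx),\\
I(r)=-\E\ln\int e^{\sqrt r\ip G{x-\xi}-r\|x-\xi\|^2/2}\kappa(dx).
\end{gather*}
Then $J$ is non-increasing, $2I(r)=\int_0^rJ$, and for all $\beta>0$
$$\Gamma+I(\beta)\ge\|J\|_{L^2[0,\beta]}\ge2I(\beta)/\sqrt\beta .$$
\end{lem}

\pf{Lemma \ref{channel}} The quantity $I(r)$ is the mutual information between $\xi$ and $\sqrt r\,\xi+G$, so the first two claims are those of \cite{GSV}. Let $Y_r=r\xi+B_r$, where $B$ is a Brownian motion in $\HH$ independent of $\xi$. Let $\kappa_r$ be the conditional law of $\xi$ given $Y$ up to time $r$, and let $u_r$ be its mean. The innovation $\tilde B_r=B_r+\int_0^r(\xi-u_q)dq$ is a Brownian motion adapted to $Y$. For $\|\varphi\|_{L^2[0,\beta]}=1$, the vector $\tilde G=\int_0^\beta\varphi\,d\tilde B$ is therefore standard Gaussian. By Jensen's inequality,
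$$\ln\int e^{\ip{\tilde G}x}\kappa(dx)\ge\ip{\tilde G}{u_\beta}-\int\ln\frac{d\kappa_\beta}{d\kappa}\,d\kappa_\beta .$$
The last integral has mean $I(\beta)$, and $\E\ip{\tilde G}{u_\beta}=\E\ip{\tilde G}\xi=\int_0^\beta\varphi J$. Optimising over $\varphi$ gives the first inequality. The second is the Cauchy--Schwarz inequality.
\QED

\begin{lem}\label{chen}
Let $\Xi=\ln\int e^{\ip Gx}\kappa(dx)$, and suppose that $\ln\E e^{\Xi-\E\Xi}\le\Delta$. Then ${\rm Var}\,\Xi\le2\Delta$. For $n$ such variables, $\E\max_{i\le n}(\E\Xi_i-\Xi_i)\le2\sqrt{\Delta\ln n}$.
\end{lem}

\pf{Lemma \ref{chen}} Chen \cite[Thm 1]{Chen} proved the following. If $\Xi$ is a convex function of a standard Gaussian vector with all exponential moments finite, then $\Phi(q)=q^{-1}\ln\E e^{q\Xi}$, with $\Phi(0)=\E\Xi$, is convex on $\R$. Hence $\Phi(-q)\ge\Phi(0)-q\Delta$ for $q>0$, that is, $\ln\E e^{q(\E\Xi-\Xi)}\le q^2\Delta$. Letting $q\to0$ gives the first claim. The expected maximum is at most $q^{-1}\ln n+q\Delta$ for all $q>0$, which gives the second.
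\QED

The next lemma is the known ordering of H\"usler--Reiss laws, see \cite{CS}. It is a variant of the Slepian inequality in \cite{DH}.

\begin{lem}\label{HR}
If $W,W'$ are centered Gaussian vectors indexed by a finite set, and $\E(W'(t)-W'(t'))^2\le\E(W(t)-W(t'))^2$ for all $t,t'$, then
$$\E\max_te^{W'(t)-{\rm Var}\,W'(t)/2}\le\E\max_te^{W(t)-{\rm Var}\,W(t)/2}.$$
\end{lem}

\begin{lem}\label{K}
i) If $U_1(s)\le e^{s^\gamma}U_2(s+3)$ for some $\gamma<1/2$ and all large $s$, then $\cK(U_2)<\infty$ implies $\cK(U_1)<\infty$.

ii) If $x(s)=(s/4-\ln U(s))/\sqrt s$ is positive and non-decreasing for $s\ge s_0$, then $\cK(U)<\infty$ is equivalent to \eqref{test}.

iii) If $\cK(U)<\infty$, then almost surely $B(s/2)\le s/4-\ln U(s)-s^{1/3}/2$ for all large $s$.
\end{lem}

\pf{Lemma \ref{K}} i) If $s\in A_n(U_1)$ and $s\ge(Cn)^C$, then $\sqrt{(n+1)s}-\sqrt{ns}\ge s^\gamma+1$, and so $s+3\in A_{n+1}(U_2)$. Adding $3$ shrinks logarithmic distances on $[1,\infty)$ by a factor of at most $4$. Thus $N_n(U_1)\le4N_{n+1}(U_2)+Cn\ln(n+1)$.

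ii) If $x$ is bounded, both conditions fail. Otherwise $N_n(U)=n\int_{s_0}^\infty\mathbb I(x(s)^2\le n)\,ds/s+O(n)$, and $\sum_{n\ge x^2}np_n\asymp xe^{-x^2}$ for $x\ge1$.

iii) Each $A_n(U)$ is bounded, so $n(s)=\min\{n:s\in A_n(U)\}$ tends to infinity. Cover $A_n(U)$ by $N_n(U)$ intervals of the form $[qe^{-2/n},q]$. For $n\ge3$, the reflection principle shows that $B(s/2)>\sqrt{(n-2)s}$ somewhere on such an interval with probability at most $Cp_n$. By the Borel--Cantelli lemma, eventually $B(s/2)\le\sqrt{(n(s)-2)s}$. On the other hand, $s/4-\ln U(s)>\sqrt{(n(s)-1)s}$. This proves the claim when $n(s)\le s^{1/3}$. When $n(s)>s^{1/3}$, it follows from the law of the iterated logarithm.
\QED

\begin{lem}\label{lower}
Let $\cK(U)=\infty$ and $C_0>0$. There is $c>0$ such that for all large $s_0$ one can find finitely many pairs $(s_k,n_k)$, with distinct $s_k\ge s_0$ and
$$s_k\in A_{n_k}(U),\qquad n_k\le3\ln\ln s_k,\qquad1\le\sum_kp_{n_k}\le2,$$
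that have the following property. If $\zeta_k$ are jointly Gaussian $N(0,1)$ variables with $\E\zeta_k\zeta_l\le\sqrt{s_l/s_k}+C_0(\ln s_k)^{-1/5}$ whenever $s_l<s_k$, then
$$\PP\{\zeta_k>\sqrt{2n_k+2}\text{ for some }k\}\ge c.$$
\end{lem}

\pf{Lemma \ref{lower}} An $n$-separated subset of $[1,\infty)$ has at most $1+n\max(\ln s_0,e^{n/3})$ points with $s<s_0$ or $n>3\ln\ln s$. These numbers are summable against $p_n$. Hence there are finitely many finite $n$-separated sets $P_n\subset A_n(U)$ without such points, for which $\sum_n\#P_n\,p_n$ is as large as we wish.

Go through the pairs $(s,n)$, $s\in P_n$, in order of increasing $n$. Keep a pair if
\begin{equation}\label{sep}
|\ln s-\ln s'|\ge(n-n'+1)/n'
\end{equation}
for every pair $(s',n')$ kept before. A kept pair $(s',n')$ excludes at most $3(n-n'+1)^2$ points of $P_n$, and so a total weight of at most $Cp_{n'}$. The kept weight is therefore large too. After discarding some pairs, it lies in $[1,2]$.

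Let $y_k=\sqrt{2n_k+2}$ and $E_k=\{\zeta_k>y_k\}$, so that $\PP(E_k)\asymp p_{n_k}$. Fix $l$, write $n=n_l$, and consider the indices $k\ne l$ with $n_k\ge n$. Put $z_k=|\ln s_k-\ln s_l|$ and $\bar s_k=\max(s_k,s_l)$. By \eqref{sep},
$$z_k\ge1/n,\qquad n\le n_k\le\min(n+nz_k,\ 3\ln\ln\bar s_k).$$
The correlation of $\zeta_k$ and $\zeta_l$ is at most $\rho_k=e^{-z_k/2}+C_0(\ln\bar s_k)^{-1/5}$. For large $s_0$ we have $1-\rho_k\ge\min(z_k,1)/4$.

If $z_k\le n$, we use
$$\PP(E_k\cap E_l)\le\PP\{\zeta_k+\zeta_l>2y_l\}\le C\,\PP(E_l)e^{-n\min(z_k,1)/8}.$$
For an integer $j\ge1$, the indices with $z_k\le j/n$ have $n_k\le n+j$. By \eqref{sep} the corresponding $s_k$ are $(n+j)$-separated, so there are at most $Cj^2$ of them. The sum of $\PP(E_k\cap E_l)$ over $z_k\le n$ is thus at most
$$C\,\PP(E_l)\sum_{j\le n^2}j^2e^{-\min(j,n)/8}\le C'\,\PP(E_l).$$

If $z_k>n$, then $\rho_k\le3/4$, and $\rho_ky_ky_l\le4\rho_kn_k\le C$. Let $\varphi_r$ be the standard bivariate normal density with correlation $r$. For $0\le r\le3/4$ it satisfies $\varphi_r(y_k,y_l)\le C\varphi_0(y_k,y_l)e^{ry_ky_l}$. Plackett's identity then gives
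$$\PP(E_k\cap E_l)\le\PP(E_k)\PP(E_l)+\int_0^{\rho_k}\varphi_r(y_k,y_l)\,dr\le C\,\PP(E_k)\PP(E_l).$$
Altogether $\sum_{k,l}\PP(E_k\cap E_l)\le C$, while $\sum_k\PP(E_k)\ge c$. The second moment method completes the proof.
\QED

\end{document}
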